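\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{babel}

\newtheorem{lemma1}{}[section]
\newenvironment{lemma}{\begin{lemma1}{\bf Lemma.}}{\end{lemma1}}
\newenvironment{theorem}{\begin{lemma1}{\bf Theorem.}}{\end{lemma1}}
\newenvironment{proposition}{\begin{lemma1}{\bf Proposition.}}{\end{lemma1}}
\newenvironment{corollary}{\begin{lemma1}{\bf Corollary.}}{\end{lemma1}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\upX}{\tilde{X}}
\newcommand{\barX}{\overline{X}}
\newcommand{\upa}{\tilde{\alpha}}
\newcommand{\chow}[1]{\mathcal{C}(#1)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hplus}{\textup{(H$^+$)}}
\newcommand{\Hyp}{\textup{(H)}}

\title[Threefolds with compactifiable universal cover]{Threefolds with compactifiable universal cover:\\ a short proof of the splitting theorem}
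\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Claudon and H\"oring showed that a compact K\"ahler threefold whose universal cover is Zariski open in a compact K\"ahler manifold is, up to finite \'etale cover, a bundle of simply connected manifolds over a torus. We give a short proof of this theorem. It needs neither $L^2$-theory nor the theory of special manifolds, and it treats all the possible fibres at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Iitaka asked whether a compact K\"ahler manifold uniformised by $\C^n$ is an \'etale quotient of a torus. Assuming abundance, Nakayama \cite{Nak99} proved this for projective manifolds. He used only two properties of $\C^n$: it can be compactified, and it has no compact subvarieties of positive dimension. Claudon and H\"oring \cite{CH10} dropped the second property and worked in the following setting.

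\medskip
\noindent{\bf Hypothesis (H).} {\em The manifold $X$ is compact K\"ahler, its fundamental group is infinite, and its universal cover $\upX$ is Zariski open in some compact complex manifold $\barX$. When $\barX$ can be chosen K\"ahler, we speak of {\bf Hypothesis \Hplus}.}
\medskip

Our purpose is to give a simpler proof of their main result.

\begin{theorem} \cite[Thm.1.4]{CH10} \label{theoremmain}
A threefold satisfying \Hplus{} has a finite \'etale cover $X$ whose Albanese map is a locally trivial fibration. The fibre $F$ is simply connected, one has $\kappa(F)=\kappa(X)$, and
$$
\upX \simeq F \times \C^{q(X)}.
$$
\end{theorem}

The original proof determines $\pi_1(X)$ by means of Campana's core, the orbifold Kobayashi-Ochiai theorem and the $L^2$-index theorem. It then runs a minimal model program and checks local triviality for each type of fibre. A second proof is obtained by combining \cite[Prop.1.4, Thm.1.5]{CH13} with the theorem of Campana and Claudon \cite{CC14} that special threefolds have almost abelian fundamental group. That theorem relies on minimal models of threefolds and of log surfaces, on orbifold metrics with prescribed Ricci curvature, and on the mixed Hodge theory of fundamental groups. Local triviality comes in this approach from the proper homotopy theory of Koll\'ar and Pardon \cite{KP12}. Recently the preprint \cite{OAI26a} has extended the second proof to every dimension, through a long analytic proof of Campana's abelianity conjecture.

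We use none of these papers. Theorem \ref{theoremmain} is the conjunction of two statements, and we prove both directly.

\begin{theorem} \label{theoremgroup}
The fundamental group of a threefold satisfying \Hplus{} is almost abelian.
\end{theorem}

\begin{theorem} \label{theoremalbanese}
Let $X$ be a manifold of any dimension that satisfies \Hplus{} and has free abelian fundamental group. Then its Albanese map is a locally trivial fibration with simply connected fibre $F$. Moreover $\kappa(F)=\kappa(X)$ and $\upX \simeq F \times \C^{q(X)}$.
\end{theorem}

The only three-dimensional input is the general Theorem \ref{theoremmori}, which is also needed in \cite{CH10}: either $K_X$ is semiample, or $X$ has one of the contractions in Mori's list. We never perform a second contraction.

\subsection{Outline of the paper}

Let $N \subset \pi_1(X)$ be the image of the fundamental group of a general fibre of some fibration. A homomorphism $N \to \R$ has a Hodge norm on each smooth fibre. Our main observation, in Section \ref{sectionH}, is that the reciprocal of the squared norm is a positive plurisuperharmonic function on a Zariski open subset of $\upX$, and hence constant. It follows that the homomorphism extends to a subgroup of finite index in $\pi_1(X)$. This is a variant of Griffiths' proof of the theorem of the fixed part \cite{Gri70}, and it requires no information on the singular fibres. It settles the fibrations over curves that we meet, and the elliptic fibrations with $N$ infinite. In the remaining cases we find a compactifiable set of curves in $\upX$, of dimension at most one, on which $\pi_1(X)$ acts properly.

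Theorem \ref{theoremalbanese} rests on one spectral sequence, a higher rank form of Milnor's duality for infinite cyclic covers \cite{Mil68}. It shows that the Albanese map is flat with connected fibres, and that every nonempty invariant constructible union of fibres in $\upX$ is dense. The fibres isomorphic to a given one, compatibly with the K\"ahler classes, form such a set. Its complement must therefore be empty.

Several ideas are borrowed. The use of the Kobayashi-Ochiai theorem goes back to \cite{Nak99}. The count of exceptional divisors and the appeal to Grauert's theorem are from \cite{CH10}. Comparing a torus fibration with a pull-back of the Albanese torus is a standard device, found for instance in \cite[Sect.3]{CH13}. Invariant loci swept out by graphs of bounded volume were introduced in \cite{CHK13,KP12} and adapted to the K\"ahler case in \cite{CH13}. The density argument for polarised isomorphism classes also appears, for projective fibres, in \cite{OAI26b}. Lemma \ref{lemmaduality} replaces \cite[Sect.1]{KP12}; a related homological approach is developed in \cite{LMW21}.

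\section{Notation and basic results}

Manifolds are connected. Throughout, $X$ satisfies \Hyp{} and $\pi: \upX \to X$ is its universal cover, with group $\Gamma=\pi_1(X)$. We write $\omega$ both for a K\"ahler form on $X$ and for its pull-back to any cover. The two hypotheses and the Kodaira dimension are preserved by finite \'etale covers.

A group is \emph{almost abelian} if some subgroup of finite index is abelian. A finitely generated extension of an almost abelian group by a finite normal subgroup is almost abelian. Indeed we may assume that the commutator subgroup is finite. Each generator then has a centraliser of finite index, so the centre has finite index.

A \emph{fibration} $f: X \to Y$ is a surjective holomorphic map with connected fibres onto a normal space. Let $Y^*$ be the set of smooth points of $Y$ over which $f$ is a submersion, and $X^*=f^{-1}(Y^*)$. For a fibre $F$ over $Y^*$ we set
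$$
N=N(f):=\operatorname{Im}\big(\pi_1(F) \to \Gamma\big).
$$
This subgroup is finitely generated. It is normal, because $X^* \to Y^*$ is a topological fibre bundle and $\pi_1(X^*) \to \Gamma$ is onto. Whenever we pass to the cover defined by a subgroup $\Gamma'$ of finite index, we replace $f$ by the Stein factorisation of the induced map. Then $N$ becomes $N \cap \Gamma'$, and the general fibres do not change if $N \subset \Gamma'$.

\subsection{Extension theorems}

\begin{lemma} \label{lemmaliouville}
A plurisubharmonic function that is bounded above on a dense Zariski open subset of $\upX$ is constant.
\end{lemma}

\begin{proof}
Such functions extend across proper analytic subsets. Extend first to $\upX$, then to $\barX$, and apply the maximum principle.
\end{proof}

\begin{theorem} \cite[Thm.2]{KO75} \label{theoremKO}
Let $B$ be a proper closed analytic subset of a complex manifold $M$, and let $Y$ be a projective manifold of general type. Every meromorphic map $M \setminus B \dashrightarrow Y$ of generic rank $\dim Y$ extends meromorphically to $M$.
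\end{theorem}

\begin{corollary} \label{corollaryKO}
Let $f: X \to Y$ be a fibration onto a projective variety whose desingularisation is of general type. Then $N$ has finite index in $\Gamma$.
\end{corollary}

\begin{proof}
The map $f \circ \pi$ extends meromorphically to $\barX$. So $\pi^{-1}(F)$ is Zariski open in a compact analytic set, namely a fibre of the graph of the extension over $Y$. Thus it has finitely many connected components, and their number is $[\Gamma:N]$.
\end{proof}

We also need Deligne's global invariant cycle theorem in degree one.

\begin{theorem} \cite[4.1.1]{Del71} \label{theoremdeligne}
Let $f: X \to Y$ be a fibration on a compact K\"ahler manifold. Every class $a \in H^1(F,\R)$ that is invariant under $\pi_1(Y^*)$ is the restriction of a class in $H^1(X,\R)$.
\end{theorem}

The reference deals with algebraic varieties, so we recall why K\"ahler suffices. The Leray spectral sequence of $X^* \to Y^*$ degenerates \cite{Del68}, so $a$ comes from $X^*$. After blowing up we may assume that $X \setminus X^*$ is a normal crossing divisor. Every class in $H^1(X^*,\C)$ is then represented by $\xi+\bar\eta$, where $\xi$ is a logarithmic and $\eta$ a holomorphic $1$-form on $X$. As $a$ is real we have $\xi|_F=\eta|_F$, so $\eta+\bar\eta$ restricts to $a$.

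\subsection{Constructible sets and cycle spaces} \label{subsectioncycles}

A subset of a compact complex space is \emph{constructible} if it is a finite union of differences of closed analytic sets. Holomorphic maps between compact spaces send constructible sets to constructible sets. The closure of such a set in the usual topology is analytic, and the set contains a dense Zariski open subset of its closure.

We call $W \subset \upX$ constructible if it is so in $\barX$. If $W$ is moreover closed in $\upX$, it is a difference of two compact analytic sets. By triangulation \cite{Loj64} it then has the homotopy type of a finite complex. This applies in particular to $\upX$.

Denote by $\chow{M}$ the space of nonzero effective compact cycles of a complex manifold $M$ \cite{Bar75}. The cycles that avoid a given closed analytic subset form a Zariski open set. So do the \emph{smooth} cycles, i.e. those with smooth support and multiplicity one, and the universal family is smooth over this set. If $M$ is compact K\"ahler, the cycles of given dimension and volume form a compact space, which is a union of connected components of $\chow{M}$ \cite{Fuj78a,Lie78}.

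Under \Hplus, each irreducible component of $\chow{\upX}$ is therefore Zariski open in a compact irreducible component of $\chow{\barX}$. Note also that $\Gamma$ acts properly on $\chow{\upX}$, since the cycles of a compact family lie in a compact subset of $\upX$.

\subsection{Classification results}

\begin{theorem} \label{theoremmori}
Every smooth compact K\"ahler threefold $X$ has one of the following properties.
\begin{enumerate}[(1)]
\item $K_X$ is semiample.
\item $X$ is Fano, or is fibred over a curve with general fibre a del Pezzo surface, or is a conic bundle over a smooth surface.
\item There are a prime divisor $E \subset X$ and a smooth rational curve $C \subset E$ with $E \cdot C<0$. Here $E$ is a plane, an irreducible quadric, or a $\PP^1$-bundle over a smooth curve having $C$ as a fibre.
\end{enumerate}
\end{theorem}

For projective $X$ this is Mori's classification \cite{Mor82} together with the abundance theorem of Miyaoka and Kawamata \cite{Kaw92}. The non-algebraic case is due to Peternell \cite[Main Thm.]{Pet98}, \cite[Thm.1, Thm.2]{Pet01}, apart from simple non-Kummer threefolds. These do not exist \cite{CHP16,DO23}; for infinite $\pi_1(X)$ this already follows from \cite[Thm.1]{CZ05}.

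We also use the classification of surfaces \cite{BHPV04}, and the fact that a compact K\"ahler manifold with torsion canonical bundle has almost abelian fundamental group \cite{Bea83}.

\section{Manifolds satisfying (H)} \label{sectionH}

\subsection{The Hodge norm along a fibration}

\begin{proposition} \label{propositionextension}
Let $f: X \to Y$ be a fibration. Then $N$ is contained in a subgroup $\Gamma' \subset \Gamma$ of finite index to which every homomorphism $N \to \R$ extends.
\end{proposition}

\begin{proof}
The group $\Gamma$ acts on $V:=\Hom(N,\R)=H^1(\upX/N,\R)$ and preserves the lattice $\Hom(N,\Z)$. We may assume that $V \neq 0$, so $d:=\dim F>0$.

For $x \in \pi^{-1}(X^*)$, the fibre of $f$ through $\pi(x)$ lifts isomorphically to a submanifold $F_x \subset \upX/N$ through the image of $x$. Since $\pi_1(F_x) \to N$ is onto, restriction embeds $V$ in $H^1(F_x,\R)$. The latter space carries the symplectic form $Q(u,v)=\int_{F_x} u \wedge v \wedge \omega^{d-1}$. Using the Hodge decomposition on $F_x$, we define a positive definite quadratic form on $V$ by
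$$
h_x(a):=2i\, Q\big(a^{1,0},\overline{a^{1,0}}\big).
$$
We claim that $h_x$ does not depend on $x$.

{\em Proof of the claim.} Fix $a \neq 0$. Locally in $x$ the spaces $(H^1(F_x,\R),Q)$ are identified with one another. Choose a symplectic basis $e_1, \ldots, e_g, e'_1, \ldots, e'_g$ with $e_1=a$ and $Q(e'_j,e_k)=\delta_{jk}$. By Riemann's bilinear relations, $H^{1,0}(F_x)$ has a basis
$$
\eta_j=e'_j+\sum_k \tau_{jk}(x)\, e_k,
$$
where the period matrix $\tau$ is symmetric and holomorphic in $x$, and $P:=\operatorname{Im} \tau$ is positive definite. We have $iQ(\eta_j,\bar\eta_k)=2P_{jk}$ and $a=\sum_j (P^{-1})_{1j} \operatorname{Im} \eta_j$. Hence $h_x(a)=(P^{-1})_{11}$, and by the Cauchy-Schwarz inequality
$$
\frac{1}{h_x(a)}=\min\big\{\, {}^t v\, P(x)\, v \ \big| \ v \in \R^g,\ v_1=1 \big\}.
$$
The right hand side is an infimum of pluriharmonic functions of $x$. So the continuous negative function $-1/h_x(a)$ is plurisubharmonic on $\pi^{-1}(X^*)$. It is constant by Lemma \ref{lemmaliouville}, which proves the claim.

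Since $h_{\gamma x}(a)=h_x(\gamma^* a)$, the group $\Gamma$ preserves both a lattice and a positive definite form on $V$. Thus the kernel $\Gamma'$ of the action has finite index, and it clearly contains $N$. Replace $X$ by $\upX/\Gamma'$. Every loop in $Y^*$ lifts to a loop in $X^*$, and this lift now acts trivially on $V$. So the classes of $V \subset H^1(F,\R)$ are invariant under monodromy. By Theorem \ref{theoremdeligne} they come from $H^1(X,\R)=\Hom(\Gamma',\R)$.
\end{proof}

\subsection{Consequences for the fundamental group}

\begin{corollary} \label{corollarycurve}
If $X$ has a fibration $f: X \to Y$ onto a curve such that $N$ is almost abelian, then $\Gamma$ is almost abelian.
\end{corollary}

\begin{proof}
The quotient $\Gamma/N$ is the orbifold fundamental group of the curve $Y$, marked with the multiplicities of the fibres \cite[Lemma 4.2]{CKO03}. If this orbifold were hyperbolic, $f$ would lift to a nonconstant holomorphic map from $\upX$ to the disc, contrary to Lemma \ref{lemmaliouville}. Hence $\Gamma/N$ is finite or a plane crystallographic group, so it is almost abelian.

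Choose a characteristic free abelian subgroup $N_0 \subset N$ of finite index. The group $\Gamma/N_0$ is an extension of $\Gamma/N$ by a finite group, so it has a free abelian subgroup of finite index. Replace $\Gamma$ by the preimage of this subgroup. Now $N=N_0$ is free abelian and contains $[\Gamma,\Gamma]$. For $\Gamma'$ as in Proposition \ref{propositionextension}, every homomorphism $N \to \R$ vanishes on $[\Gamma',\Gamma']$. Therefore $\Gamma'$ is abelian.
\end{proof}

\begin{corollary} \label{corollaryelliptic}
Let $f: X \to Y$ be a fibration onto a projective variety, with general fibre an elliptic curve. If $\kappa(X)=\dim Y$ and $N$ is infinite, then $\Gamma$ is almost abelian.
\end{corollary}

\begin{proof}
The group $N$ is an infinite quotient of $\Z^2$, so it has a nonzero homomorphism to $\R$. By Proposition \ref{propositionextension} we may assume that this homomorphism extends to $\Gamma$. Then the Albanese map $X \to \C^q/\Lambda$ is nonconstant on the elliptic curve $F$. So $H_1(F,\Z)$ embeds in $\Lambda$, and its image $\Lambda_F$ is a lattice in a complex line $L \subset \C^q$. As $Y^*$ is connected, $\Lambda_F$ is the same for all fibres over $Y^*$.

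Choose a sublattice $\Lambda' \subset \Lambda$ of finite index with $\Lambda' \cap L=\Lambda_F$, and pass to the corresponding cover of $X$. We obtain a map $\alpha: X \to A:=\C^q/\Lambda'$ that sends each general fibre isomorphically onto a translate of the elliptic curve $E:=L/\Lambda_F \subset A$. The composition $X \to A/E$ descends to a meromorphic map on $Y$. Its target is a torus, so it is holomorphic on a desingularisation $Y'$. By construction
$$
(f,\alpha): X \dashrightarrow X':=Y' \times_{A/E} A
$$
is bimeromorphic. Since $X' \to Y'$ is a principal $E$-bundle, $K_{X'}$ is the pull-back of $K_{Y'}$. Thus $\kappa(Y')=\kappa(X)=\dim Y'$, and the abelian group $N$ has finite index in $\Gamma$ by Corollary \ref{corollaryKO}.
\end{proof}

\section{Manifolds satisfying \Hplus}

From now on $\barX$ carries a K\"ahler form $\overline{\omega}$.

\subsection{Compact curves in the universal cover}

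\begin{lemma} \label{lemmaaction}
Let $S$ be a nonempty Zariski open subset of a reduced compact complex space of dimension at most one. If $\Gamma$ acts properly and holomorphically on $S$, then $\Gamma$ is almost abelian.
\end{lemma}

\begin{proof}
There are finitely many irreducible components in $S$. So a subgroup $\Gamma'$ of finite index acts properly, hence with finite kernel, on the normalisation $R$ of one of them. As $\Gamma'$ is infinite, $R$ is not compact and has infinitely many automorphisms. Being a compact Riemann surface with finitely many punctures, it is $\C^*$ or $\C$. The group $\Aut(\C^*)$ is almost abelian. If $R=\C$, an element of $\Gamma'$ that is not a translation has a fixed point, hence finite order. So $\Gamma'$ acts through a discrete group of Euclidean motions, which is again almost abelian.
\end{proof}

\begin{proposition} \label{propositiondivisor}
If $X$ is a threefold as in Theorem \ref{theoremmori}(3), then $\Gamma$ is almost abelian.
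\end{proposition}

\begin{proof}
Each connected component $E_i$ of $\pi^{-1}(E)$ contains a lift $C_i$ of $C$, and $E_i \cdot C_j=\delta_{ij}\, E \cdot C$. The classes of the $E_i$ are thus linearly independent in the finite-dimensional space $H^2(\upX,\R)$, so there are only finitely many $E_i$. Since $\Gamma$ is infinite, $E$ is not simply connected. This excludes the plane and the quadrics.

Hence $\pi^{-1}(E)$ is a $\PP^1$-bundle over a smooth curve with finitely many components. Its fibres form a closed $\Gamma$-stable subset $S \subset \chow{\upX}$. This subset is also open: a cycle close to a fibre is a smooth connected curve having negative intersection with $\pi^{-1}(E)$, so it lies in $\pi^{-1}(E)$ and is a fibre. Thus $S$ is a finite union of one-dimensional irreducible components of $\chow{\upX}$. By Section \ref{subsectioncycles}, Lemma \ref{lemmaaction} applies to $S$.
\end{proof}

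\begin{proposition} \label{propositionfinite}
Let $f: X \to Y$ be a fibration onto a projective surface, with general fibre an elliptic curve. If $N$ is finite, then $\Gamma$ is almost abelian.
\end{proposition}

\begin{proof}
As $N$ is finite, the connected components of the fibres of $f \circ \pi$ over $Y^*$ are elliptic curves. They are the fibres of a proper submersion $\pi^{-1}(X^*) \to T^*$, where $T^*$ is a connected \'etale cover of $Y^*$. Any cycle close to one of these fibres is again a fibre, so $T^*$ is an open subset of $\chow{\upX}$. It lies in a unique irreducible component $T$, which is a $\Gamma$-stable surface and is Zariski open in a compact component $\overline{T}$ of $\chow{\barX}$.

The non-smooth cycles form a proper analytic subset of $\overline{T}$, whose intersection $S$ with $T$ is $\Gamma$-stable. By Lemma \ref{lemmaaction} it suffices to show that $S \neq \emptyset$.

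Suppose that $S$ is empty, and let $T' \to T$ be a desingularisation. The universal family $\mathcal U \to T'$ is then a proper submersion whose fibres are elliptic curves. We claim that the evaluation map $p: \mathcal U \to \upX$ is a proper modification.

{\em Proof of the claim.} The curves of the family are connected and have the same $\omega$-area. Since $\omega$ comes from the compact manifold $X$, Lelong's inequality bounds their area in any unit ball centred on them uniformly from below. Their diameters are therefore bounded. So the curves meeting a given compact set all lie in a larger compact set $K \subset \upX$. The cycles of $\overline{T}$ supported in $K$ form a compact subset of $T$, hence $p$ is proper. Next, the pull-back of an ample divisor on $Y$ has degree zero on every curve of $T$, so these curves are contracted by $f \circ \pi$. Thus only the curves of $T^*$ meet $\pi^{-1}(X^*)$, and $p$ is generically bijective. This proves the claim.

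It follows that $\mathcal U$ is simply connected, and so is $T'$. We finish with an argument of Blanchard \cite{Bla56}. Let $C$ be a fibre of $\mathcal U \to T'$, and let $a,b$ be a basis of $H^1(C,\R)$. Since $H^1(\mathcal U,\R)=0$, the differential $d_2: H^1(C,\R) \to H^2(T',\R)$ of the Leray spectral sequence is injective. Therefore
$$
d_2(a \cup b)=d_2(a) \otimes b-d_2(b) \otimes a \neq 0 \quad \text{in } H^2(T',\R) \otimes H^1(C,\R).
$$
But $a \cup b$ is the restriction of a multiple of $[p^*\omega]$, so $d_2(a \cup b)=0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{theoremgroup}}

We go through Theorem \ref{theoremmori}. Its third case is Proposition \ref{propositiondivisor}.

{\em Case 1) $K_X$ is semiample.} Let $f: X \to Y$ be the Iitaka fibration. Its general fibre has torsion canonical bundle, so $N$ is almost abelian. If $\kappa(X)=0$, then $N=\Gamma$. If $\kappa(X)=1$, we apply Corollary \ref{corollarycurve}. If $\kappa(X)=2$, we apply Corollary \ref{corollaryelliptic} when $N$ is infinite and Proposition \ref{propositionfinite} when it is finite. Finally Corollary \ref{corollaryKO} rules out $\kappa(X)=3$.

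{\em Case 2) $X$ is Fano, a del Pezzo fibration or a conic bundle.} Fano manifolds are simply connected. So $X$ is not Fano, and Corollary \ref{corollarycurve} covers del Pezzo fibrations.

Let $f: X \to Y$ be a conic bundle. All its fibres are simply connected, hence $\Gamma \simeq \pi_1(Y)$. In particular $b_1(Y)$ is even, so the surface $Y$ is K\"ahler. By Corollary \ref{corollaryKO} it is not of general type. If $Y$ is rational or $\kappa(Y)=0$, then $\pi_1(Y)$ is almost abelian. Otherwise $Y$ has a fibration $g$ onto a curve with general fibre of genus at most one. Then $N(g \circ f)$ is abelian, and Corollary \ref{corollarycurve} applies once more. \qed

\subsection{Topology of the Albanese map}

In the rest of the paper $X$ has arbitrary dimension $n$ and $\Gamma$ is free abelian. Set $q=q(X)$. The Albanese map $\alpha$ identifies $\Gamma$ with a lattice in $\C^q$ and lifts to a proper equivariant map
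$$
\upa: \upX \to \C^q,
$$
which has the same fibres as $\alpha$.

\begin{lemma} \label{lemmaduality}
Let $W \subset \upX$ be nonempty, closed, constructible and $\Gamma$-stable, and let $k$ be a field. Then:
\begin{enumerate}[(1)]
\item $H^j(W,k) \simeq H_c^{j+2q}(W,k)$ for all $j$;
\item $\upa^*: H^{2q}_c(\C^q,k) \to H^{2q}_c(W,k)$ is injective;
\item $\upa(W)=\C^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient $W/\Gamma$ is a compact analytic set, hence a finite complex. So $H^*_c(W,k)$ is the cohomology of $W/\Gamma$ with coefficients in the local system $k[\Gamma]$. Since $H^*(W,k)$ is finite-dimensional, the Cartan-Leray spectral sequence reads
$$
E_2^{i,j}=H^i\big(\Gamma, H^j(W,k) \otimes k[\Gamma]\big) \ \Longrightarrow \ H^{i+j}_c(W,k).
$$
The map $v \otimes \gamma \mapsto \gamma^{-1}v \otimes \gamma$ turns the diagonal action on the coefficients into the action on the second factor alone. Thus
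$$
E_2^{i,j} \simeq H^j(W,k) \otimes H^i(\Gamma,k[\Gamma]) \simeq H^j(W,k) \otimes H^i_c(\C^q,k).
$$
Only the column $i=2q$ is nonzero, which gives (1). By functoriality the map in (2) is identified with the injection $H^0(\C^q,k) \to H^0(W,k)$. Finally a generator of $H^{2q}_c(\C^q,k)$ can be supported in any ball. By (2) the closed set $\upa(W)$ meets every ball, which gives (3).
\end{proof}

\begin{corollary} \label{corollaryflat}
The map $\upa$ is surjective, flat and open, and its general fibre is connected.
\end{corollary}

\begin{proof}
We apply the lemma to $W=\upX$. Surjectivity is (3). If $Z$ is an irreducible component of a fibre and $r=\dim Z$, then $\int_Z \omega^r>0$, so $H^{2r}(\upX,\R) \neq 0$. By (1) we get $r \leq n-q$. Thus $\upa$ is an equidimensional map between manifolds, hence flat and open.

Let $m$ be the number of connected components of a general fibre. The preimage of the set of regular values is Zariski open in $\upX$, hence connected. So the monodromy permutes the $m$ components transitively, and they are homologous in $\upX$. The class of the fibre is therefore divisible by $m$. This class is Poincar\'e dual to the pull-back of the generator of $H^{2q}_c(\C^q,\Z)$. By (2) with $k=\mathbb F_\ell$, no prime $\ell$ divides $m$.
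\end{proof}

\subsection{Proof of Theorems \ref{theoremalbanese} and \ref{theoremmain}}

\begin{proof}[Proof of Theorem \ref{theoremalbanese}]
Fix a general fibre $F$ of $\upa$, of dimension $d=n-q$. Let $\mathcal E$ be the set of holomorphic embeddings $u: F \to \upX$ such that $[u^*\omega]=[\omega|_F]$ in $H^2(F,\R)$. The set
$$
W_0:=\bigcup_{u \in \mathcal E} u(F)
$$
contains $F$, and it is $\Gamma$-stable because $\omega$ is $\Gamma$-invariant.

{\em Step 1. Every $u(F)$ is a scheme-theoretic fibre of $\upa$.} Being compact and connected, $u(F)$ lies in some fibre $\upX_t$. By flatness the cycle of $\upX_t$ is homologous to $F$, so it has the same $\omega$-volume as $u(F)$. Hence this cycle is $u(F)$ with multiplicity one. The fibre is a local complete intersection and so has no embedded components. Thus $\upX_t=u(F)$.

{\em Step 2. The set $W_0$ is constructible.} We equip $F \times \barX$ with the sum of the K\"ahler forms $\omega|_F$ and $\overline\omega$. Up to the factor $d!$, the volume of the graph of $u \in \mathcal E$ is
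$$
\int_F (\omega+u^*\overline\omega)^d=\int_F u^*(\omega+\overline\omega)^d=\int_F (\omega+\overline\omega)^d.
$$
The first equality holds by the definition of $\mathcal E$, the second because $u(F)$ is homologous to $F$ in $\upX$. So all these graphs belong to the compact space $\mathcal Z$ of $d$-cycles in $F \times \barX$ with this volume.

A cycle is the graph of an embedding $F \to \upX$ if and only if it is smooth, lies in $F \times \upX$, and is embedded by both projections. These conditions define a Zariski open subset of $\mathcal Z$, on which $[u^*\omega]$ is locally constant. Thus $\mathcal E$ is a union of connected components of this subset, and it is constructible in $\mathcal Z$. The set $W_0$ is the image in $\barX$ of the universal family over $\mathcal E$, so it is constructible too.

{\em Step 3. Local triviality and splitting.} Suppose that $W_1:=\upX \setminus W_0$ is not empty. Then both $W_0$ and $W_1$ are nonempty, constructible, $\Gamma$-stable unions of fibres. Since $\upa$ is open, their closures in $\upX$ have the same properties. By Lemma \ref{lemmaduality}(3) both closures equal $\upX$. This is absurd, because two dense constructible subsets of $\barX$ must meet.

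Hence $W_0=\upX$, and by Step 1 the map $\alpha$ is a submersion with all fibres isomorphic to $F$. Such a map is locally trivial \cite{FG65}. So $\upa$ is a fibre bundle whose structure group is the complex Lie group $\Aut(F)$. Over a contractible Stein manifold every such bundle is trivial \cite[Satz 6]{Gra58}. Thus $\upX \simeq F \times \C^q$ over $\C^q$, and in particular $F$ is simply connected.

{\em Step 4. Kodaira dimension.} If $\kappa(F)=-\infty$, every pluricanonical form on $X$ vanishes along all the fibres, so $\kappa(X)=-\infty$. Otherwise $F$ is not uniruled. For a non-uniruled compact K\"ahler manifold with $b_1=0$, the automorphism group is discrete and the stabiliser of a K\"ahler class is finite \cite{Fuj78b,Lie78}. The deck transformations therefore have the form
$$
\gamma \cdot (x,t)=(\rho(\gamma)x,\ t+\gamma),
$$
where $\rho$ is a homomorphism from $\Gamma$ to the finite stabiliser of $[\omega|_F]$. The finite \'etale cover $\upX/\ker\rho$ of $X$ is the product of $F$ and a torus, so $\kappa(X)=\kappa(F)$.
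\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
By Theorem \ref{theoremgroup} the threefold has a finite \'etale cover with free abelian fundamental group. Apply Theorem \ref{theoremalbanese} to this cover.
\end{proof}

\end{document}
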